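\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Lower Bounds for the Face Numbers of Centrally Symmetric Polytopes with Simplicial Ridges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove Kalai's $3^n$ conjecture, with its equality cases, for all centrally symmetric
$n$-polytopes whose ridges are simplices, with no condition on the facets. Such a polytope
has at least as many $k$-faces as the cross-polytope for every $k\leq n-2$. Both results
follow from a refinement of A'Campo--Neuen's lower bound for the generalized $h$-vector.
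The refinement holds for every centrally symmetric polytope and uses the recently announced
solution of the symmetric Mahler conjecture. The general case of Kalai's conjecture remains
open, and we show that it cannot be deduced from the number of complete flags alone.
\end{abstract}

\section*{Introduction}

Let $P$ be a centrally symmetric polytope of dimension $n$. Write $f_k$ for the number of
its $k$-dimensional faces and $N(P)$ for the number of all its nonempty faces, including $P$.
For simplicial $P$, I.~B\'ar\'any and L.~Lov\'asz showed that $f_{n-1}\geq 2^n$ (see
\cite{BaLo}). R.~Stanley then proved that the cross-polytope minimizes every $f_k$ among
these polytopes (see \cite{St1}), so that $N(P)\geq 3^n$. G.~Kalai conjectured that the last
inequality holds without the assumption of simpliciality (see \cite{Kal}).

Stanley's argument bounds the $h$-vector. A.~A'Campo--Neuen extended that bound to the
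generalized $h$-vector of every centrally symmetric polytope: the polynomial
$$e_P(x):=h_P(x)-(1+x)^n$$
is palindromic and unimodal and has nonnegative coefficients (see \cite{AC}). If $P$ is
simplicial, then $h_P(2)=N(P)$. In general $h_P(2)$ exceeds $N(P)$, because every face that
is not a simplex is counted with a weight greater than one. To return from the generalized
$h$-vector to the faces, one has to show that these extra weights are paid for by $e_P$.

Apart from simplicial and simple polytopes, Kalai's conjecture is known in dimension at most
four by work of Sanyal, Werner and Ziegler, who use A'Campo--Neuen's theorem (see \cite{SWZ}).
It is also known in dimension five (see \cite{Ki}, \cite{DL}), and for unconditional and
locally anti-blocking polytopes (see \cite{CP}, \cite{SW}).

For general $P$ the recent progress goes through the number $\Phi(P)$ of complete flags.
An inequality of M.~Winter \cite{Wi}, together with the symmetric Mahler inequality announced
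in \cite{OAI}, gives $\Phi(P)\geq 2^n n!$. A.~Bondarenko and D.~Poliakova bound $\Phi(P)$ in
terms of $N(P)$ and obtain $N(P)\geq 2.01^n$ from an older volume estimate. They report
that the sharp flag inequality leads to $2.4^n$ (see \cite{BP}).

In this article we use the generalized $h$-vector and the flags together. The difference
between $h_P(1)$ and $\Phi(P)/n!$ is a sum of nonnegative local terms, one for each face.
The flag inequality therefore bounds these terms by $e_P(1)$, and the palindromy of $e_P$
turns this one bound into a family of bounds indexed by convex functions. We obtain the
following (see Theorem \ref{convex}):

\medskip
\noindent{\sc Theorem.\enspace}{\sl
Let $P$ be a centrally symmetric polytope of dimension $n\geq 2$, and let $\varphi$ be a
nonnegative convex function on $\{0,\dots,n\}$ with $\varphi(0)=0$. Then
$$\sum_j\varphi(j)\Bigl(h_j(P)-\binom nj\Bigr)\;\geq\;
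\sum_{F\ \mathrm{facet}}\ \sum_j\varphi(j)\,g_j(F)\,.$$}

\medskip
This removes the extra weights of all facets. So it settles the conjecture whenever the
ridges, that is the faces of dimension $n-2$, are simplices (see Theorem \ref{main} and
Corollary \ref{kalai}).

\medskip
\noindent{\sc Corollary.\enspace}{\sl
Let $P$ be a centrally symmetric polytope of dimension $n\geq2$ all of whose ridges are
simplices. Then
$$f_k\geq 2^{k+1}\binom n{k+1}\quad\text{for $0\leq k\leq n-2$,}
\qquad\text{and}\qquad N(P)\geq 3^n\,.$$
We have $N(P)=3^n$ if and only if $P$ is affinely equivalent to the cross-polytope or to the
three-dimensional cube.}

\medskip
The bound on $f_k$ fails for $k=n-1$, and the three-dimensional cube is a counterexample.
By polarity, Kalai's conjecture also holds for all polytopes that are {\it simple in edges\/}.
These include the central hypersimplices, whose five-dimensional member appears among the
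counterexamples in \cite{SWZ} to the stronger conjectures of \cite{Kal}.

We do not prove Kalai's conjecture in general. In the last section we give two partial
results for polytopes with non-simplex faces in codimension proportional to $n$. We also
construct (nonsymmetric) polytopes with at least $2^n n!$ flags and at most $2.47^n$ faces.
Thus no inequality between $\Phi$ and $N$ that is valid for all polytopes can give much more
than the base $2.4$ of \cite{BP}.

The results of Sections 3 and 4 and Proposition \ref{criterion} depend on the preprints
\cite{Wi} and \cite{OAI}, which enter only through Theorem \ref{flag}. The other results
are independent of them.

\section{Preliminaries}

Let $P\subset\RR^n$ be an $n$-dimensional convex polytope with zero in its interior, and let
$\Delta$ be the fan consisting of the zero cone and the cones over the nonempty proper faces
of $P$. A face of dimension $k$ gives a cone of dimension $k+1$, and the number of cones is
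$N(P)$. We call $P$ {\it centrally symmetric\/} if $P=-P$.

Following \cite{St2}, one attaches a polynomial $g_\sigma(x)=\sum_j g_j(\sigma)x^j$ to every
cone. For the zero cone it is $1$. For $r=\dim\sigma\geq 1$ put
$$h_{\partial\sigma}(x):=\sum_{\tau\prec\sigma}(x-1)^{r-1-\dim\tau}g_\tau(x)\,,$$
where $\tau$ runs through the proper faces of $\sigma$. This polynomial is palindromic, and
$g_\sigma$ is the unique polynomial of degree less than $r/2$ with
\begin{equation}\label{defg}
(1-x)\,h_{\partial\sigma}(x)=g_\sigma(x)-x^rg_\sigma(1/x)\,.
\end{equation}
We have $g_0(\sigma)=1$, and $g_\sigma=1$ if $\sigma$ is simplicial. For the cone $\sigma$
over a face $F$ we also write $g_j(F)$ for $g_j(\sigma)$. The {\it generalized $h$-vector\/}
of $P$ is the coefficient vector of
\begin{equation}\label{defh}
h_P(x):=\sum_{\sigma\in\Delta}(x-1)^{n-\dim\sigma}g_\sigma(x)\,.
\end{equation}
It satisfies $h_j=h_{n-j}$, $h_0=1$ and $h_1=f_0-n$.

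The following two theorems rest on the combinatorial intersection cohomology of fans
(see \cite{BBFK}, \cite{BL}).

\begin{theorem}[Karu \cite{Kar}]\label{karu}
For every cone $\sigma$, the coefficients of $g_\sigma$ are nonnegative.
\end{theorem}

\begin{theorem}[A'Campo--Neuen \cite{AC}]\label{acampo}
If $P$ is centrally symmetric, then $e_P(x)=h_P(x)-(1+x)^n$ is palindromic and has
nonnegative coefficients.
\end{theorem}

We write $e_P(x)=\sum_{j=0}^n e_jx^j$. Note that $e_0=0$ and $e_1=f_0-2n$. Hence $e_1>0$
unless $P$ is a cross-polytope.

A {\it complete flag\/} of $P$ is a chain of faces $F_0\subset\dots\subset F_{n-1}$ with
$\dim F_i=i$. Let $P$ be centrally symmetric, with polar $P^\circ$. By \cite[Corollary 2]{Wi}
and \cite[Theorem 1.1]{OAI} respectively, we have
$$\frac{2^n\,\Phi(P)}{(n!)^2}\;\geq\;\vol(P)\vol(P^\circ)\;\geq\;\frac{4^n}{n!}\,.$$
As observed by Winter, this gives the following statement, known as Kalai's flag conjecture.

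\begin{theorem}[Winter, OpenAI]\label{flag}
If $P$ is centrally symmetric, then $\Phi(P)\geq 2^n n!$.
\end{theorem}

\section{Flags and the Generalized $h$-Vector}

No symmetry is needed in this section. For a nonzero cone $\sigma\in\Delta$, let $c_\sigma$
be the number of saturated chains in $\Delta$ that start at $\sigma$ and end at a cone of
dimension $n$. Define
$$w_\sigma:=\frac{(\dim\sigma-1)!}{(n-1)!}\;c_\sigma\,.$$
In particular $w_\sigma=1$ if $\dim\sigma=n$. In general, $c_\sigma$ is the number of complete
flags of a face figure of $P$ of dimension $s=n-\dim\sigma$. Every $s$-polytope has at least
$(s+1)!$ complete flags, so
\begin{equation}\label{weight}
w_\sigma\geq (s+1)\binom{n-1}{s}^{-1}.
\end{equation}

The next identity is elementary. It is related to Kalai's extension of McMullen's formula for
the vertex figures of a polytope (see \cite{Br}).

\begin{lemma}\label{identity}
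For every $n$-dimensional polytope $P$ we have
$$\sum_{\sigma\neq 0}w_\sigma\,g_\sigma'(1)=\frac n2\Bigl(h_P(1)-\frac{\Phi(P)}{n!}\Bigr)\,.$$
\end{lemma}

\begin{proof}
Let $r=\dim\sigma\geq1$. Differentiating \eqref{defg} at $x=1$ gives
$h_{\partial\sigma}(1)=r\,g_\sigma(1)-2g_\sigma'(1)$. By definition, $h_{\partial\sigma}(1)$ is
the sum of $g_\tau(1)$ over the facets $\tau$ of $\sigma$. Therefore
$$r!\,g_\sigma(1)=2\,(r-1)!\,g'_\sigma(1)+\sum_{\tau\text{ facet of }\sigma}(r-1)!\,g_\tau(1)\,.$$
Let $c(\tau,\sigma)$ denote the number of saturated chains from $\tau$ to $\sigma$.
Induction on $r$ yields
$$r!\,g_\sigma(1)=c(0,\sigma)+2\sum_{0\neq\tau\preceq\sigma}
(\dim\tau-1)!\;c(\tau,\sigma)\,g'_\tau(1)\,.$$
Now sum over the cones $\sigma$ of dimension $n$. By \eqref{defh} the left side becomes
$n!\,h_P(1)$, and the numbers $c(0,\sigma)$ add up to $\Phi(P)$. We obtain
$$n!\,h_P(1)=\Phi(P)+2\,(n-1)!\sum_{\tau\neq0}w_\tau\,g'_\tau(1)\,,$$
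which is the assertion.
\end{proof}

\section{Refined Bounds for the Generalized $h$-Vector}

From now on let $n\geq2$. We call a function $\varphi$ on $\{0,\dots,n\}$ {\it admissible\/}
if it is nonnegative and convex and $\varphi(0)=0$. We extend it to $[0,n]$ by linear
interpolation and put
$$\lambda_\varphi:=\frac{\varphi(n/2)}{n/2}\,.$$

\begin{theorem}\label{convex}
Let $P$ be a centrally symmetric polytope of dimension $n$, and let $\varphi$ be admissible.
Then
\begin{equation}\label{chain}
\sum_j\varphi(j)\,e_j\;\geq\;\lambda_\varphi\sum_{\sigma\neq0}w_\sigma\,g'_\sigma(1)
\;\geq\;\sum_{\sigma\neq0}w_\sigma\sum_j\varphi(j)\,g_j(\sigma)\,.
\end{equation}
In particular,
\begin{equation}\label{facets}
\sum_j\varphi(j)\,e_j\;\geq\;\sum_{\dim\sigma=n}\ \sum_j\varphi(j)\,g_j(\sigma)\,.
\end{equation}
If equality holds in \eqref{facets}, then $P$ is a cross-polytope or $\varphi$ is affine
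on $[1,n-1]$.
\end{theorem}

\begin{proof}
By Theorem \ref{acampo} we have $e_j=e_{n-j}\geq0$. The convexity of $\varphi$ therefore gives
\begin{equation}\label{jensen}
\sum_j\varphi(j)\,e_j=\sum_j\frac{\varphi(j)+\varphi(n-j)}2\,e_j
\;\geq\;\varphi(n/2)\,e_P(1)=\lambda_\varphi\cdot\frac n2\,e_P(1)\,.
\end{equation}
Theorem \ref{flag} and Lemma \ref{identity} imply
$$\frac n2\,e_P(1)=\frac n2\bigl(h_P(1)-2^n\bigr)
\;\geq\;\frac n2\Bigl(h_P(1)-\frac{\Phi(P)}{n!}\Bigr)
=\sum_{\sigma\neq0}w_\sigma\,g'_\sigma(1)\,.$$
Since $\lambda_\varphi\geq0$, this proves the first inequality in \eqref{chain}.

As $\varphi$ is convex with $\varphi(0)=0$, we have $\varphi(j)\leq\lambda_\varphi\,j$ for
$0\leq j\leq n/2$. Every $g_\sigma$ has degree less than $n/2$, and its coefficients are
nonnegative by Theorem \ref{karu}. Hence
$\sum_j\varphi(j)g_j(\sigma)\leq\lambda_\varphi\,g'_\sigma(1)$, which proves the second
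inequality in \eqref{chain}. Keeping only the cones of dimension $n$, for which $w_\sigma=1$,
we obtain \eqref{facets}.

Equality in \eqref{facets} forces equality in \eqref{jensen}. If $P$ is not a cross-polytope,
then $e_1>0$, and so $\varphi(1)+\varphi(n-1)=2\varphi(n/2)$. A convex function with this
property is affine on $[1,n-1]$.
\end{proof}

\section{Lower Bounds for the Face Numbers}

For a real number $q$ put
$$N_q(P):=\sum_{\sigma\in\Delta}(q-1)^{n-\dim\sigma}\,,$$
so that $N_2(P)=N(P)$. If $P$ is rational and $q$ is a prime power, then $N_q(P)$ is the
number of points of the associated toric variety over the field with $q$ elements. For the
cross-polytope we have
\begin{equation}\label{cross}
N_q=\sum_{i=0}^n2^i\binom ni(q-1)^{n-i}=(q+1)^n\,.
\end{equation}

\begin{theorem}\label{main}
Let $P$ be a centrally symmetric polytope of dimension $n$ whose ridges are simplices.
\begin{enumerate}
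\item For $0\leq k\leq n-2$ we have $f_k\geq2^{k+1}\binom n{k+1}$. If equality holds for some
$k\leq n-3$, then $P$ is a cross-polytope.
\item For every real $q\geq2$ we have $N_q(P)\geq(q+1)^n$. If $n\geq4$, then equality holds
only for the cross-polytope.
\end{enumerate}
\end{theorem}

\begin{proof}
All cones of dimension less than $n$ are simplicial. So \eqref{defh} gives the polynomial
identity
\begin{equation}\label{difference}
N_x(P)-(1+x)^n=e_P(x)-\sum_{\dim\sigma=n}\bigl(g_\sigma(x)-1\bigr)
=\sum_{j\geq1}\Bigl(e_j-\sum_{\dim\sigma=n}g_j(\sigma)\Bigr)x^j\,.
\end{equation}

For the first statement put $c:=n-1-k$, so that $1\leq c\leq n-1$. Comparing the coefficients
of $(x-1)^c$ in \eqref{difference} and using \eqref{cross}, we find
$$f_k-2^{k+1}\binom n{k+1}=\sum_{j\geq1}\binom jc
\Bigl(e_j-\sum_{\dim\sigma=n}g_j(\sigma)\Bigr)\,.$$
The function $\varphi(j)=\binom jc$ is admissible, so the right side is nonnegative by
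\eqref{facets}.

Now let $k\leq n-3$, that is $c\geq2$, and suppose that equality holds. If $n=3$, then $k=0$
and $P$ has six vertices, so it is an octahedron. If $n\geq4$, then
$$\varphi(2)-\varphi(1)=\binom1{c-1}<\binom{n-2}{c-1}=\varphi(n-1)-\varphi(n-2)\,.$$
Thus $\varphi$ is not affine on $[1,n-1]$, and $P$ is a cross-polytope by Theorem \ref{convex}.

For the second statement define $\varphi(0):=0$ and $\varphi(j):=q^j$ for $j\geq1$. The second
differences of $\varphi$ are $q(q-2)$ at $j=1$ and $q^{j-1}(q-1)^2$ at $j\geq2$. So $\varphi$
is admissible for $q\geq2$, and the inequality follows from \eqref{facets} and
\eqref{difference} with $x=q$. For $n\geq4$ the second difference at $j=2$ is positive, so
$\varphi$ is not affine on $[1,n-1]$. Again Theorem \ref{convex} shows that equality holds only
for the cross-polytope.
\end{proof}

The function used at the end of this proof is convex precisely for $q\geq2$, so Kalai's
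conjecture is the limiting case of the argument. This threshold cannot be lowered: for the
three-dimensional cube we have $N_q-(q+1)^3=2q(q-2)$.

Recall that an $n$-polytope is {\it simple in edges\/} if each edge lies in exactly $n-1$
facets. Equivalently, the ridges of its polar are simplices.

\begin{corollary}\label{kalai}
Let $P$ be a centrally symmetric polytope of dimension $n$.
\begin{enumerate}
\item If the ridges of $P$ are simplices, then $N(P)\geq3^n$. Equality holds if and only if
$P$ is affinely equivalent to the cross-polytope or to the three-dimensional cube.
\item If $P$ is simple in edges, then $N(P)\geq3^n$, and $f_k\geq2^{n-k}\binom nk$ for
$1\leq k\leq n-1$. We have $N(P)=3^n$ if and only if $P$ is affinely equivalent to the cube or
to the three-dimensional cross-polytope.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first statement, the inequality and the equality case for $n\geq4$ are Theorem
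\ref{main} with $q=2$. For $n=2$ we have $N(P)=2f_0+1$, so equality holds only for a
parallelogram. For $n=3$, Euler's formula shows that $N(P)=27$ means $f_0+f_2=14$. Both numbers
are even and at least six, so one of them equals six. Hence $P$ is affinely equivalent to the
octahedron or to the cube. Conversely, all the polytopes listed have $3^n$ nonempty faces.

The second statement follows by applying the first one and Theorem \ref{main} to $P^\circ$.
\end{proof}

For example, consider the central hypersimplex
$\{x\in[-1,1]^{2m}\,;\ \sum_ix_i=0\}$ with $m\geq2$. Along each edge exactly $2m-2$
coordinates are constant and equal to $\pm1$, so it is simple in edges. For $m=3$ its polar
has the $f$-vector $(12,60,120,90,20)$, while the five-dimensional cross-polytope has
$(10,40,80,80,32)$. So the facets have to be excluded from the first part of Theorem
\ref{main} in higher dimensions as well.

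\section{Beyond Simplicial Ridges}

The weights $w_\sigma$ in Theorem \ref{convex} become small as the codimension of $\sigma$
grows. They still suffice if the degree of $g_\sigma$ is not too large.

\begin{proposition}\label{criterion}
Let $P$ be a centrally symmetric polytope of dimension $n$. Suppose that for every
$\sigma\in\Delta$ with $j:=\deg g_\sigma\geq1$, and with $s:=n-\dim\sigma$, we have
$$\frac{2^j}{j}\binom{n-1}{s}\leq(s+1)\,\frac{2^{n/2+1}}{n}\,.$$
Then $N(P)\geq3^n$. The hypothesis holds in particular if $n\geq8$ and every nonsimplicial cone
$\sigma\in\Delta$ satisfies $\dim\sigma\geq24n/25$ and $\deg g_\sigma\leq n/4$.
\end{proposition}

\begin{proof}
Let $\varphi(0):=0$ and $\varphi(i):=2^i$ for $i\geq1$. Then $\varphi$ is admissible and
$\lambda_\varphi\geq2^{n/2+1}/n$. By \eqref{defh},
$$N(P)-3^n=\sum_i\varphi(i)\,e_i-\sum_{\sigma\neq0}\sum_i\varphi(i)\,g_i(\sigma)\,.$$
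The sequence $2^i/i$ is nondecreasing for $i\geq1$. So the hypothesis and \eqref{weight} give
$\varphi(i)\leq\lambda_\varphi w_\sigma\,i$ for all $i\leq\deg g_\sigma$. The double sum is
therefore at most $\lambda_\varphi\sum_\sigma w_\sigma g'_\sigma(1)$, and the first inequality
in \eqref{chain} yields $N(P)\geq3^n$.

For the last assertion, note that $2^j/j\leq2^{n/4+2}/n$ for $1\leq j\leq n/4$ and $n\geq8$.
It remains to check that $2\binom{n-1}s\leq(s+1)2^{n/4}$. This is clear for $s=0$. For
$1\leq s\leq n/25$ it follows from $\binom ns\leq2^{nH(1/25)}$, where $H$ is the binary entropy
function and $H(1/25)<0.243$.
\end{proof}

If we drop the condition on the degrees, we obtain the conjectured bound only up to an
exponentially small relative error. Here Theorem \ref{acampo} is enough.

\begin{proposition}\label{almost}
For every $\gamma$ with $0<\gamma<1/9$ there is a $\delta>0$ with the following property.
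If $P$ is a centrally symmetric polytope of dimension $n$ and all cones of $\Delta$ of
dimension at most $\lceil(1-\gamma)n\rceil$ are simplicial, then
$$N(P)\geq(1-e^{-\delta n})\,3^n\,.$$
\end{proposition}

\begin{proof}
Put $r:=\lceil(1-\gamma)n\rceil$ and $c:=n-r\leq\gamma n$. The cones of dimension at most $r$
form a simplicial complex $K$ of dimension $r-1$. As a skeleton of the boundary of a polytope,
$K$ is Cohen--Macaulay. So its ordinary $h$-polynomial, defined by
$$\frac{h_K(x)}{(1-x)^r}=\sum_{\dim\sigma\leq r}\Bigl(\frac x{1-x}\Bigr)^{\dim\sigma},$$
has nonnegative coefficients (see \cite{St3}). Since $h_P$ is palindromic, \eqref{defh} can be
written as
$$\frac{h_P(x)}{(1-x)^n}=\sum_{\sigma\in\Delta}
\frac{x^{\dim\sigma}g_\sigma(1/x)}{(1-x)^{\dim\sigma}}\,.$$
A summand with $\dim\sigma>r$ vanishes at $x=0$ to an order greater than $r/2$. Hence $h_K(x)$
and $h_P(x)(1-x)^{-c}$ have the same coefficients in all degrees $i\leq r/2$. By Theorem
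\ref{acampo} these coefficients are at least the numbers $a_i$ defined by
$$\sum_{i\geq0}a_ix^i=(1+x)^n(1-x)^{-c}\,.$$
Evaluating at $x=1/2$, we obtain
$$N(P)\geq2^rh_K(1/2)\geq2^r\sum_{i\leq r/2}a_i2^{-i}=3^n-2^r\sum_{i>r/2}a_i2^{-i}\,.$$
For $1<z<2$ the last term is at most
$$2^rz^{-r/2}\sum_{i\geq0}a_i(z/2)^i
=3^n\,z^{-r/2}\Bigl(\frac{2+z}3\Bigr)^n(2-z)^{-c}\leq3^ne^{n\psi(z)}\,,$$
where
$$\psi(z):=-\frac{1-\gamma}2\log z+\log\frac{2+z}3-\gamma\log(2-z)\,.$$
We have $\psi(1)=0$ and $\psi'(1)=(9\gamma-1)/6<0$. So we may take $\delta:=-\psi(z)$ for some
$z$ slightly greater than one.
\end{proof}

Finally we show that the symmetry has to enter any proof of Kalai's conjecture through more
than the inequality $\Phi(P)\geq2^nn!$. The two probabilities used below are the simplest cases
of Wendel's formula (see \cite{We}).

\begin{theorem}\label{barrier}
For every sufficiently large $n$ there is an $n$-dimensional polytope $Q$ with
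$$\Phi(Q)\geq2^nn!\qquad\text{and}\qquad N(Q)\leq2.47^n\,.$$
\end{theorem}

\begin{proof}
Put $a:=\lceil0.15\,n\rceil$, $m:=n+1+a$ and $M:=m+a$. Let $v_1,\dots,v_M$ be independent
standard Gaussian vectors in $\RR^m$, and let $C$ be the cone they generate. Let
$\pi\colon\RR^m\to\RR^a$ be a coordinate projection. Its kernel $W$ has dimension $n+1$. Almost
surely the $v_i$, as well as the $\pi(v_i)$, are in linearly general position, and we assume
this.

Consider the chains $S_0\subset\dots\subset S_{n-1}\subset\{1,\dots,M\}$ with
$|S_i|=a+1+i$. There are $M!/((a+1)!)^2$ of them. Call such a chain {\it good\/} if
\begin{enumerate}
\item the $a+1$ vectors $\pi(v_l)$, $l\in S_0$, positively span $\RR^a$, and
\item the $a+1$ vectors $v_l$, $l\notin S_{n-1}$, lie on the same side of the hyperplane
spanned by the $m-1$ vectors $v_l$, $l\in S_{n-1}$.
\end{enumerate}
The first condition says that all coefficients in the linear relation among the $\pi(v_l)$,
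$l\in S_0$, have the same sign. The distribution is invariant under changing the signs of
individual vectors, so this has probability $2^{-a}$. Given the $v_l$ with $l\in S_{n-1}$, the
second condition has probability $2^{-a}$ as well. Hence for some choice of the vectors there
are at least
$$G_n:=4^{-a}\,\frac{M!}{((a+1)!)^2}$$
good chains. Fix such a choice.

For a good chain, $C_i:=\cone(v_l\,;\ l\in S_i)$ is a simplicial face of $C$, and $C_{n-1}$
is a facet. In particular $C$ is pointed. By the first condition, $\pi$ maps $C$ and each $C_i$
onto $\RR^a$. So $W$ meets the relative interiors of all these cones, and
$$\dim(C\cap W)=n+1\,,\qquad\dim(C_i\cap W)=i+1\,.$$
Thus $C\cap W$ is the cone over an $n$-dimensional polytope $Q$, and the cones $C_i\cap W$
define a complete flag of $Q$. This flag determines the chain, because $C_i$ is the smallest
face of $C$ containing $C_i\cap W$. We conclude that $\Phi(Q)\geq G_n$. By Stirling's formula,
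$$\lim_{n\to\infty}\frac1n\log_2\frac{G_n}{n!}
=1.3\log_21.3-0.3\log_20.15-0.3=1.013\ldots>1\,.$$
So $\Phi(Q)\geq2^nn!$ for large $n$.

On the other hand, every face of $C\cap W$ is the intersection of $W$ with a face of $C$, and
every face of $C$ is generated by a subset of the $v_l$. Therefore
$N(Q)\leq2^M\leq8\cdot2^{1.3n}$. Since $2^{1.3}<2.463$, the claim follows.
\end{proof}

\end{document}
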